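\documentclass{amsart}
\usepackage{amssymb,amscd,mathrsfs}

\newtheorem{main}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{parag}[prop]{}
\newtheorem{exam}[prop]{Example}

\newcommand{\X}{{\mathscr X}}
\newcommand{\Y}{{\mathscr Y}}
\newcommand{\Z}{{\mathscr Z}}
\newcommand{\U}{{\mathscr U}}
\newcommand{\V}{{\mathscr V}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\D}{{\mathbf D}}
\newcommand{\Dqct}{\mathbf D_{\mathrm{qct}}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\BG}{\boldsymbol{\varGamma}}
\newcommand{\sP}{{\mathsf P}}
\newcommand{\sT}{{\mathsf T}}
\newcommand{\fp}{{\mathfrak p}}
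\newcommand{\fq}{{\mathfrak q}}
\newcommand{\fd}{{\mathfrak d}}
\newcommand{\red}{{\mathrm{red}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\RHom}{\mathbf R\mathrm{Hom}}

\begin{document}

\title[A valuative criterion for base change]
{A Valuative Criterion for Base Change in Duality on Formal Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alonso, Jerem\'{\i}as and Lipman proved that on noetherian formal schemes the right adjoint $f^\times$ of derived direct image commutes with a base change $u$, provided that $f$ is pseudo-proper, $u$ is flat, and the complexes are bounded below. We replace these three hypotheses by necessary and sufficient conditions. For an independent square of pseudo-finite-type maps the conditions are valuative, and we give them for bounded, bounded-below, bounded-above and unbounded complexes. Neither map need be pseudo-proper.

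For separated maps we also obtain exact criteria when $u$ is flat but not of pseudo-finite type, and we show that separatedness of $u$ cannot be dropped there. As an application we find all pseudo-finite-type maps for which sheafified duality holds.
\end{abstract}

\maketitle
\tableofcontents

\section{Preliminaries and main theorems.}

All formal schemes are noetherian, and the terminology is that of \cite{DFS}. Thus a map $f\colon\X\to\Y$ is \emph{of pseudo-finite type}, \emph{pseudo-proper}, or \emph{separated} if the map $\X_\red\to\Y_\red$ of reduced ordinary schemes is respectively of finite type, proper, or separated. We say that $f$ has \emph{finite tor-dimension at} $x\in\X$ if $\cO_{\X,x}$ has finite flat dimension over $\cO_{\Y,f(x)}$, and that $f$ has \emph{finite tor-dimension} if these flat dimensions are bounded. The closure of a point $y$, regarded as an integral ordinary scheme, is denoted by $\bar y$.

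Let $\Dqct(\X)$ be the derived category of complexes with quasi-coherent torsion homology, and $\BG_\X:=\R\varGamma'_\X$ the derived torsion functor. Superscripts $\mathrm b,+,-$ impose the usual bounds on homology, and $*$ stands for any one of them or for no bound. \emph{Direct images, inverse images and tensor products of complexes are always derived.}

The functor $f_*\colon\Dqct(\X)\to\Dqct(\Y)$ is bounded and commutes with direct sums \cite[5.2.6, 3.5.2]{DFS}, and $\Dqct(\X)$ is compactly generated \cite{AJPV}. By Brown Representability, $f_*$ has a right adjoint $f^\times$. This is the functor written $f_{\mathrm t}^\times$ in \cite{DFS}.

\begin{parag}
Throughout, we consider a fiber square
\begin{equation}\label{square}
\begin{CD}
\V@>v>>\X\\
@VgVV @VVfV\\
\U@>>u>\Y
\end{CD}
\end{equation}
\emph{in which $f$ is of pseudo-finite type}. Call it \emph{independent} if the natural maps
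\[
g_*\BG_\V v^*\G\xrightarrow{\ \psi\ }\BG_\U g_*v^*\G
\xleftarrow{\ \theta'\ }\BG_\U u^*f_*\G
\]
are isomorphisms for all $\G\in\Dqct(\X)$. This holds whenever $u$ is flat \cite[7.2]{DFS}; for ordinary schemes it means tor-independence \cite[3.10.3]{Li}. For an independent square, the trace $f_*f^\times\to\mathbf 1$ gives by adjunction the \emph{base-change map}
\[
\beta_\F\colon\BG_\V v^*f^\times\F\longrightarrow g^\times\BG_\U u^*\F
\qquad(\F\in\Dqct(\Y)).
\]
We say that \emph{base change holds on $\D^*$} if $\beta_\F$ is an isomorphism for all $\F\in\Dqct^*(\Y)$.

The flat-base-change theorem of Alonso, Jerem\'{\i}as and Lipman \cite[Theorem~3]{DFS}, which extends Verdier's \cite{Ve}, states that base change holds on $\D^+$ if $f$ is pseudo-proper and $u$ is flat. They also allow non-proper maps $f$ of ordinary schemes when $u$ is a completion map \cite[6.1.8]{DFS}.

Later work has mostly concerned ordinary schemes. There, base change holds on $\D^+$ if $f$ is proper and $u$ has finite tor-dimension; it holds on $\D$ if $f$ is proper of finite tor-dimension, or if $u$ is finite of finite tor-dimension (Lipman \cite[4.4.3, 4.7.4]{Li}). Neeman showed that it can fail on $\D$ when $f$ is finite and $u$ is an open immersion \cite[6.5]{N2}, but that it holds when $f$ is proper, $u$ is flat and $g$ has finite tor-dimension \cite{N3}. Lipman and Neeman have a converse in which $u$ varies over a class of flat maps \cite[2.7]{LN}. Sanders \cite{Sa} described the ``compactness locus'' of a single map by means of properness of closed subsets and finite tor-dimension, the two ingredients which appear below. On formal schemes, flat base change on $\D^+$ is also known for the functor $f^!$ of a composite of pseudo-proper maps and open immersions, see \cite[\S3]{NS}; but this functor generally differs from $f^\times$ when $f$ is not pseudo-proper.

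Our aim is to decide, for a given square, whether base change holds.
\end{parag}

\begin{parag}
An \emph{arc} of \eqref{square} consists of a discrete valuation ring $R$ with fraction field $K$, a map $\Spec R\to\Y_\red$, and two $\Y_\red$-maps
\[
x\colon\Spec K\to\X_\red,\qquad w\colon\Spec K\to\U_\red .
\]
An arc may have the following properties:
\begin{itemize}
\item[$\sP_f$:] $x$ has exactly one extension to a $\Y_\red$-map $\Spec R\to\X_\red$.
\item[$\sT_f$:] $f$ has finite tor-dimension at the image of $x$.
\end{itemize}
Define $\sP_u$ and $\sT_u$ in the same way, using $w$. The \textbf{first main result} assumes no properness, flatness or separatedness.

\begin{main}\label{Th1}
Let \eqref{square} be independent, with $f$ and $u$ of pseudo-finite type. Consider the following conditions on an arc:
\[
\begin{array}{llll}
(\mathrm A_1)&\sP_f\text{ or }\sP_u;\qquad&(\mathrm A_2)&\sT_f\text{ or }\sT_u;\\[2pt]
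(\mathrm A_+)&\sP_f\text{ or }\sT_u;&(\mathrm A_-)&\sT_f\text{ or }\sP_u.
\end{array}
\]

\textup{(a)} Base change holds on $\D^{\mathrm b}$ iff every arc satisfies $(\mathrm A_1)$ and $(\mathrm A_2)$.

\textup{(b)} It holds on $\D^+$ \textup(resp.\ $\D^-$\textup) iff every arc satisfies $(\mathrm A_1)$, $(\mathrm A_2)$ and $(\mathrm A_+)$ \textup(resp.\ $(\mathrm A_1)$, $(\mathrm A_2)$ and $(\mathrm A_-)$\textup).

\textup{(c)} It holds on $\D$ iff every arc satisfies both $\sP_f$ and $\sT_f$, or both $\sP_u$ and $\sT_u$.
\end{main}

For flat $u$ the criterion on $\D^+$ is just $(\mathrm A_1)$: \emph{the valuative criterion of properness never fails for $f$ and for $u$ on the same arc.}
\end{parag}

\begin{parag}\label{compl}
The map $u$ in \cite[Theorem 3]{DFS} need not be of pseudo-finite type. To allow such maps we use modifications in place of arcs.

For an integral scheme $T$ over $\Y_\red$, let $\X^T$ be the reduced closure of the generic fiber of $\X_\red\times_{\Y_\red}T\to T$, and define $\U^T$ likewise. For example, $\U^{\bar y}$ is the closure of $u^{-1}(y)$. A \emph{modification} is a proper birational map of integral schemes. A $T$-scheme is \emph{proper along} a closed subset $D\subset T$ if, for each affine open $\Spec S\subset T$ meeting $D$ in $V(\fd)$, it becomes proper after base change to the localization $S_{1+\fd}$.

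Call $f$ and $u$ \emph{complementary} if for every $y\in\Y$ there are a modification $T\to\bar y$ and a closed subset $D\subset T$ such that $\X^T$ is proper over $T\setminus D$ and $\U^T$ is proper along $D$. The \textbf{second main result} is the following.

\begin{main}\label{Th2}
Let $f$ be of pseudo-finite type. Suppose that $u$ is flat, or more generally that $u$ has finite tor-dimension and \eqref{square} is independent. Consider the conditions:
\begin{itemize}
\item[(C)] $f$ and $u$ are complementary.
\item[(C$'$)] $\U^{\bar y}$ is proper over $\bar y$ whenever $f$ has infinite tor-dimension at some point over $y$.
\end{itemize}

\textup{(a)} Under \textup{(C)}, base change holds on $\D^+$. Under \textup{(C)} and \textup{(C$'$)}, it holds on $\D$.

\textup{(b)} Suppose that $f$ and $u$ are separated, or that $u$ is of pseudo-finite type. Then base change on $\D^{\mathrm b}$ implies \textup{(C)}, and base change on $\D^-$ implies \textup{(C)} and \textup{(C$'$)}.
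\end{main}

Taking $T=\bar y$ and $D=\emptyset$ in (a) recovers \cite[Theorem 3]{DFS}, which is not used in our proofs. Part (b) is false for general non-separated flat $u$, see Example~\ref{nagata}. We do not know whether $f$ needs to be separated in (b) when $u$ is.
\end{parag}

\begin{parag}
In \S\ref{S:red} base change is translated into the invertibility of a tensor-evaluation map for complexes of modules. Testing $\beta$ on compact objects, and relating it to the behavior of $f^\times$ under tensor products, are ideas from \cite{N2}, \cite{N3} and \cite[\S4.7]{Li}. Sufficiency (\S\ref{S:suff}) comes from the fact that, after a modification, the non-finite parts of the two complexes involved have disjoint supports. Theorem~\ref{Th1} is completed in \S\ref{S:arcs}, and Theorem~\ref{Th2} in \S\ref{S:sep}.
\end{parag}

\section{Applications and examples.}

\begin{parag}
The criteria apply also to complexes in the larger category $\widetilde\D_{\mathrm{qc}}(\Y)$ of \cite{DFS}, because $\beta_\F$ is identified with $\beta_{\BG_\Y\F}$ \cite[6.1.5(b), 5.2.8(c)]{DFS}. They equally decide when the map
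\[
\boldsymbol\Lambda_\V v^*f^{\#}\F\to g^{\#}u^*\F
\]
of \cite[Theorem 4]{DFS} is invertible. Indeed that map is isomorphic to $\boldsymbol\Lambda_\V(\beta_\F)$, and $\boldsymbol\Lambda_\V$ is fully faithful on torsion complexes \cite[8.1, 6.3.1]{DFS}.

Theorem~\ref{Th1} also shows a symmetry. If a square of pseudo-finite-type maps and its transpose are independent, then base change holds on $\D^+$ for one iff it holds on $\D^-$ for the other.
\end{parag}

\begin{cor}
Let $f$ be of pseudo-finite type.

\textup{(a)} Base change along any flat pseudo-proper map holds on $\D$.

\textup{(b)} Base change along every flat map holds on $\D^+$ iff $f$ is pseudo-proper. It holds on $\D$ iff, in addition, $f$ has finite tor-dimension at every point. In both cases it is enough to test the single map $\mathbb A^1_\Y\to\Y$.
\end{cor}

\begin{proof}
Theorem~\ref{Th2}(a) gives (a) and the sufficiency in (b). For $\U=\mathbb A^1_\Y$, any pair $(R,x)$ is part of an arc violating $\sP_u$: take $w=1/\pi$, with $\pi$ a uniformizer. So the necessity follows from Theorem~\ref{Th1} and the valuative criterion of properness.
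\end{proof}

Next we find the exact scope of sheafified duality \cite[Theorem 5]{DFS}.

\begin{cor}
Let $f$ be of pseudo-finite type. The natural map
\[
\delta\colon f_*\R\mathcal Hom(\G,f^\times\F)\to\R\mathcal Hom(f_*\G,\F)
\]
is an isomorphism for all $\G\in\Dqct(\X)$ and $\F\in\Dqct^+(\Y)$ iff the closure of $f^{-1}(y)$ is proper over $\bar y$ for every non-closed point $y\in\Y$. It is so for all $\F\in\Dqct(\Y)$ iff, in addition, $f$ has finite tor-dimension at all points over such $y$.
\end{cor}

\begin{proof}
For open $\U\subset\Y$, duality for $g$ identifies $\R\Gamma(\U,\delta)$ with $\RHom(v^*\G,\beta_\F)$, as in \cite[8.2]{DFS}. Every object of $\Dqct(\V)$ has the form $v^*\G$. So the question is whether base change holds along all open immersions $u$.

For these, every arc satisfies $\sT_u$, and every arc whose generic point lies over a closed point of $\Y$ satisfies $\sP_u$. Theorem~\ref{Th1} gives the sufficiency.

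Conversely, let $y'\ne y$ be a specialization of $y$, and apply Theorem~\ref{Th2}(b) to the complement $\U$ of the closure of $y'$. Let $T$ and $D$ be as in \ref{compl}. The dense open subset $\U^T\subset T$ is proper along $D$, hence contains $D$. So the closed image of $D$ in $\bar y$ misses $y'$. Consequently $\X^T$ is proper over a neighborhood of $y'$, and so is its image $\X^{\bar y}$. These neighborhoods cover $\bar y$. Finally $\U^{\bar y}$ is not proper over $\bar y$, so (C$'$) gives the assertion on tor-dimension.
\end{proof}

\begin{exam}
Let $\Y$ be the spectrum of the local ring of $\mathbb A^2_{\mathbb C}$ at a node of an irreducible curve. Let $O_1,O_2$ be the two local rings of the normalized curve over the node; they are of finite type over $\Y$. Set $\X:=\Spec O_1$. Embed $\Spec O_2$ as a closed subscheme of some $\mathbb A^n_\Y$, and let $\U$ be the completion along it.

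Then $u$ is flat, and neither $f$ nor $u$ is pseudo-proper over the local scheme $\Y$. But a valuation ring containing the local ring of the node contains $O_1$ or $O_2$, so every arc satisfies $(\mathrm A_1)$. As $\Y$ is regular, \emph{base change holds on $\D$}. If $O_1$ is used on both sides, it fails even on $\D^{\mathrm b}$.
\end{exam}

\begin{exam}\label{nagata}
\emph{There are an open immersion $f$ and a flat map $u$ which are not complementary, although base change holds on $\D$.}

We start from a ring of Nagata \cite[Appendix, Example 7]{Na}. Over a field $k$ of characteristic $0$ there are a regular local ring $B$, with $k[s,s']\subset B\subset\hat B=k[[s,s']]$, and an element $\omega\in s'+sk[[s]]$ such that $\omega^2$ is a prime element of $B$. Then $A:=B[t]/(t^2-\omega^2)$ is a two-dimensional normal local domain. It has two embeddings $\phi_\pm\colon t\mapsto\pm\omega$ into the $s$-adic completion $B^*$ of $B$. Set
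\[
C_\pm:=\{\,c\in A[1/s]\mid\phi_\pm(c)\in B^*\,\}.
\]
The maps $B\to C_\pm\to B^*$ are isomorphisms modulo $s$. They are flat after inverting $s$, since $C_\pm[1/s]=A[1/s]$ is a Dedekind domain, free over $B[1/s]$. As $s$ is a nonzerodivisor, they are flat. Thus $C_\pm\to A[1/s]\times B^*$ is faithfully flat, and $C_\pm$ is noetherian.

Glue $\Spec C_+$ and $\Spec C_-$ along $\Spec A[1/s]$ to get a scheme $W$ over $\Y:=\Spec A$. Let $\U$ be the completion of $W\otimes_BA$ along the graph of $W\to\Y$. Then $\U$ is flat over $\Y$, and $\U_\red=W$. Let $\X:=\Spec A[1/t]$.

Put $E:=B[1/s]/B$, a $B^*$-module. Then $A[1/s]/A=E\oplus tE$ and $C_\pm/A=(t\mp\omega)E$. The cone of $A\to\R\Gamma(W,\cO_W)$ is the complex
\[
(t-\omega)E\oplus(t+\omega)E\longrightarrow E\oplus tE,
\]
whose homology is killed by $\omega^2=t^2$. Moreover $C_\pm/A$ is supported in $V(s,t\pm s')$, and $\Spec C_\pm[1/t]$ has no point over that set. Hence $W\to\Y$ is an isomorphism over $\X$. Since $\X$ is affine and regular, every coherent sheaf on $W$ lies in the thick subcategory generated by $\cO_W$ and the coherent sheaves killed by $t$.

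Therefore, in the notation of \ref{nu} below, each $N=u_*\cQ$ lies in the thick subcategory generated by $A$ and the modules killed by $t$. For such modules $N'$, both sides of $\nu_A(A[1/t],N',F)$ vanish. By Proposition~\ref{translate}, base change holds on $\D$.

On the other hand, $\phi_+$ and $\phi_-$ induce the same map $A[1/s]\to\hat B[1/s]/(\omega)=k((s))$, and this map takes both $C_\pm$ into $k[[s]]$. So some valuation ring of the fraction field of $A$ contains $C_+$ and $C_-$ and has $s,t$ in its maximal ideal. It has two distinct centers on $W$. On a modification $T$ of $\Y$ its center lies in $\{t=0\}$, which must be contained in $D$ if $\X^T$ is proper over $T\setminus D$. Then $\U^T$ is not even separated along $D$.
\end{exam}

\section{Reduction to complexes of modules.}\label{S:red}

\begin{parag}\label{compact}
By \cite[\S\S1--2]{AJPV}, $\Dqct(\X)$ has a compact generator, and its compact objects are the perfect complexes which belong to it. Such a complex $\cP$ has bounded coherent homology, and its dual $\cP^\vee$ is again compact. A generating set of compact objects generates all compact objects as a thick subcategory \cite[2.1]{N2}.

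Every closed subset $Z\subset\X$ is the support of a compact object, namely the direct image of a compact generator on the completion $\X_{/Z}$. (Perfection of this direct image is a local question, and locally a Koszul complex on equations for $Z$ is a generator.)

For any map $h$ and any $\G,\cH$ with quasi-coherent torsion homology, the projection formula $h_*\G\otimes\cH\cong h_*(\G\otimes h^*\cH)$ holds: it does for compact $\cH$, and both sides commute with direct sums.

When $\Y=\Spf A$, with ideal of definition $I$, we identify $\Dqct(\Y)$ with the category of complexes in $\D(A)$ having $I$-torsion homology \cite[5.2.4]{DFS}. Then $f_*=\R\Gamma(\X,-)$, and $f_*(\G\otimes_AE)\cong f_*\G\otimes_AE$ for all $E\in\D(A)$.
\end{parag}

\begin{parag}\label{nu}
For complexes $M,N,F$ over a ring $A$ there is the tensor-evaluation map
\[
\nu_A(M,N,F)\colon\RHom_A(M,F)\otimes_AN\longrightarrow\RHom_A(M,F\otimes_AN).
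\]
It is compatible with triangles in each variable, and invertible if $M$ or $N$ is perfect. For an $A$-algebra $S$ write $M_S:=M\otimes_AS$. Taking K-projective resolutions of $M$ and $N$, one sees that
\begin{equation}\label{change}
\nu_A(M,N,F)\cong\nu_S(M_S,N_S,F)\qquad(F\in\D(S)).
\end{equation}

Let $\Y=\Spf A$. We say that $(f,u)$ has \emph{property $\mathrm B^*$} if $\nu_A(f_*\cP,u_*\cQ,F)$ is an isomorphism for all compact $\cP\in\Dqct(\X)$ and $\cQ\in\Dqct(\U)$ and all $F\in\D^*(A)$. It is enough to consider $F$ with $I$-torsion homology, because replacing $F$ by $\R\Gamma_IF$ changes neither side.
\end{parag}

\begin{prop}\label{translate}
For an independent square \eqref{square}, base change holds on $\D^*$ iff property $\mathrm B^*$ holds over every affine open subset of $\Y$.
\end{prop}

\begin{proof}
1. Let $j\colon\Y'\to\Y$ be an open immersion. Denote its base changes also by $j$, and restrictions over $\Y'$ by primes. Taking right adjoints in $j^*f_*=f'_*j^*$ gives $f^\times j_*\cong j_*f'^\times$, compatibly with traces; and likewise for $g$.

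Let $\mathscr I\subset\cO_\Y$ be a coherent ideal defining the complement of $\Y'$. On each of the four formal schemes, an object of $\Dqct$ is in the essential image of $j_*$ iff its derived $\mathscr I$-torsion vanishes. By \cite[5.2.8(b)]{DFS}, this condition is preserved by $\BG_\U u^*$ and $\BG_\V v^*$. Thus $\beta_{j_*\F}$ is a map between objects in the essential image of $j_*$, and it restricts to $\beta'_\F$. So one of these maps is invertible iff the other is.

By Mayer--Vietoris induction, the objects $j_*\F$ with $\Y'$ affine and $\F\in\Dqct^*(\Y')$ generate $\Dqct^*(\Y)$ as a triangulated category. It remains to show, for $\Y=\Spf A$, that base change on $\D^*$ is equivalent to $\mathrm B^*$.

2. For $\G\in\Dqct(\X)$ and $\cH\in\Dqct(\U)$ set
\[
\G\boxtimes\cH:=v^*\G\otimes g^*\cH\cong\BG_\V v^*\G\otimes g^*\cH\in\Dqct(\V).
\]
Independence and the projection formula give
\begin{equation}\label{kunneth}
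g_*(\G\boxtimes\cH)\cong u^*f_*\G\otimes\cH,\qquad
\R\Gamma(\V,\G\boxtimes\cH)\cong f_*\G\otimes_Au_*\cH .
\end{equation}

The objects $\cP\boxtimes\cQ^\vee$, with $\cP$ and $\cQ$ compact, generate $\Dqct(\V)$. Indeed, if $\cE$ is right-orthogonal to all of them, then $\R\Gamma(\V,(\G\boxtimes\cH)\otimes\cE)$ vanishes for compact $\G,\cH$, and hence for all $\G,\cH$. Take for $\G$ and $\cH$ the direct images of $\BG_{\X'}\cO_{\X'}$ and $\BG_{\U'}\cO_{\U'}$, where $\X'\subset\X$ and $\U'\subset\U$ are affine opens. This shows that $\R\Gamma(\X'\times_\Y\U',\cE)=0$, so that $\cE=0$.

3. Put $M:=f_*\cP$ and $N:=u_*\cQ$, and let $F\in\Dqct(\Y)$. By \eqref{kunneth} and duality,
\begin{align*}
\Hom(\cP\boxtimes\cQ^\vee,\BG_\V v^*f^\times F)
&\cong H^0\R\Gamma\big(\V,(\cP^\vee\otimes f^\times F)\boxtimes\cQ\big)\\
&\cong H^0\big(\RHom_A(M,F)\otimes_AN\big),\\
\Hom(\cP\boxtimes\cQ^\vee,g^\times\BG_\U u^*F)
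&\cong\Hom(u^*M\otimes\cQ^\vee,u^*F)\cong\Hom(M,F\otimes_AN).
\end{align*}
By step 2, it suffices to check that $\beta_F$ induces $H^0\nu_A(M,N,F)$ between these groups.

The complex $N$ is quasi-isomorphic to a filtered direct limit of bounded complexes of finite free modules. So any element of the first group comes from a perfect $E\in\D(A)$ and maps $e\colon E\to N$ and $\phi\colon M\otimes E^\vee\to F$. Let $\tilde e\colon\cQ^\vee\to\cO_\U\otimes_AE^\vee$ and $\tilde\phi\colon\cP\otimes_AE^\vee\to f^\times F$ correspond to these maps. The element in question is the composition
\[
\cP\boxtimes\cQ^\vee\xrightarrow{\text{via }\tilde e}
\BG_\V v^*(\cP\otimes_AE^\vee)\xrightarrow{\text{via }\tilde\phi}\BG_\V v^*f^\times F.
\]
By naturality of $\psi$ and $\theta'$, its composition with $\beta_F$ is adjoint to
\[
u^*M\otimes\cQ^\vee\xrightarrow{1\otimes\tilde e}u^*(M\otimes E^\vee)\xrightarrow{u^*\phi}u^*F.
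\]
This corresponds to $M\to F\otimes E\xrightarrow{1\otimes e}F\otimes N$, which is the image of the element under $H^0\nu$.
\end{proof}

For the rest of this section, $\Y=\Spf A$.

\begin{lem}\label{affspace}
Property $\mathrm B^*$ is preserved by the base change $\mathbb A^n_\Y\to\Y$. If $f$ \textup(or $u$\textup) has infinite tor-dimension at a point, so does its base change at every point above it.
\end{lem}

\begin{proof}
Write $\mathbb A^n_\Y=\Spf A'$. Direct image along the affine adic map $\mathbb A^n_\X\to\X$ is conservative on $\Dqct$, so inverse images of compact objects $\cP$ generate $\Dqct(\mathbb A^n_\X)$. Their derived global sections are $(f_*\cP)_{A'}$, by \cite[7.2]{DFS}. The same holds for $\U$, and \eqref{change} gives the first assertion. The second holds because the induced maps of local rings are faithfully flat.
\end{proof}

Thus, in drawing consequences from $\mathrm B^*$, we may assume that a given finite-type $A/I$-algebra is a quotient of $A$.

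\begin{lem}\label{spectral}
Let $h\colon\Z\to\Y$ be a map, and let $\cP\in\Dqct(\Z)$ be compact with support $Z$. Let $S$ be a noetherian $A/I$-algebra. Assume that $h$ is of pseudo-finite type or that $S$ is of finite type over $A$. Then there are an ordinary closed subscheme $Z'\subset\Z$ with support $Z$, coherent sheaves $\G^q$ on $Z'\otimes_AS$ vanishing for $q\gg0$, and a convergent spectral sequence of $S$-modules
\[
H^p(Z'\otimes_AS,\G^q)\Longrightarrow H^{p+q}\big((h_*\cP)_S\big).
\]
\end{lem}

\begin{proof}
Take $\G^q:=H^q(\cP\otimes_AS)$, with $S$ acting through the second factor. This sheaf has a filtration, of length independent of $q$, by subquotients of the sheaves $\mathcal Tor^A_i(H^j\cP,S)$. So it is killed by a fixed power of the ideal of $Z$; let this power define $Z'$.

If $B$ and $S$ are noetherian $A$-algebras, one of finite type, and $G$ is a finite $B$-module, then $\Tor_i^A(G,S)$ is finite over $B\otimes_AS$. (Resolve $G$ or $S$ by finite free modules over a polynomial $A$-algebra.) Hence $\G^q$ corresponds to a coherent sheaf on $Z'\otimes_AS$. The hypercohomology spectral sequence converges because $h_*$ is bounded.
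\end{proof}

\begin{lem}\label{fiber}
With $h$, $\cP$, $Z$ as above, suppose that $Z$ is irreducible with generic point $z$. Put $y:=h(z)$ and $k:=k(y)$.

\textup{(a)} $\cP_z\otimes_Ak\ne0$.

\textup{(b)} Suppose that $z$ is the only point of $Z$ over $y$ and that $k(z)=k$. Then $(h_*\cP)_k\cong\cP_z\otimes_Ak$. If $h$ has infinite tor-dimension at $z$, this complex has non-zero homology in every sufficiently negative degree.
\end{lem}

\begin{proof}
For (a), apply Nakayama's lemma to the top homology of $\cP_z$.

In (b), d\'evissage to coherent sheaves on $Z$ shows that $(h_*\cP)_y\cong\cP_z$. This complex has bounded homology of finite length over $A_y$. Its minimal free resolution is either bounded or non-zero in all sufficiently negative degrees.

Suppose that it is bounded. By the theorem of Hopkins and Neeman \cite[1.2]{N1}, the Koszul complex $L$ on generators of the maximal ideal of $\cO_{\Z,z}$ lies in the thick subcategory generated by the non-zero perfect complex $\cP_z$. So $L\otimes_Ak$ has bounded homology. By Nakayama's lemma, so does $\cO_{\Z,z}\otimes_Ak$. This means that $h$ has finite tor-dimension at $z$ \cite[5.5]{AF}.
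\end{proof}

\section{Sufficient conditions for base change.}\label{S:suff}

\begin{parag}\label{good}
Let $S$ be a noetherian domain with fraction field $K$. Call a triple $(M,N,F)$ in $\D(S)$ \emph{good} if $\nu_S(M,N,F)\otimes_SK$ is an isomorphism. Call $L$ a \emph{weak retract} of $L'$ if multiplication on $L$ by some non-zero $a\in S$ factors through $L'$.

With two entries fixed, the objects completing them to a good triple form a triangulated subcategory. It is closed under weak retracts, because the kernel and cokernel of $H^i\nu\otimes K$ are $S$-linear functors with values in $K$-vector spaces. A finitely generated module is a weak retract of a finite free module, and a module killed by a non-zero scalar is a weak retract of $0$. So a triple is good whenever $M$ or $N$ is a module of one of these two kinds.

Fix a closed set $D=V(\fd)\subset\Spec S$. Let $\mathscr M_D$ be the class of modules having a finite filtration in which each quotient is of one of these two kinds or is supported in $D$. Define $\mathscr N_D$ in the same way, with ``has zero stalks on $D$'' in place of ``is supported in $D$.'' Both classes are closed under subquotients and extensions.
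\end{parag}

\begin{lem}\label{key}
Let $M,N\in\D^-(S)$ have homology in $\mathscr M_D$ and $\mathscr N_D$ respectively. Then $(M,N,F)$ is good in each of the following cases.
\begin{itemize}
\item[(i)] $F\in\D^+(S)$, and $N$ is a weak retract of a bounded complex of flat modules.
\item[(ii)] $F\in\D^-(S)$, and $M$ is a weak retract of a bounded complex of projective modules.
\item[(iii)] $D=\emptyset$, and $M$ is a weak retract of a bounded complex.
\item[(iv)] $D=\Spec S$, and $N$ is a weak retract of a bounded complex.
\end{itemize}
\end{lem}

\begin{proof}
We first show that the triple is good for every $F$ if $M$ and $N$ are bounded. By \ref{good} we may assume that $M$ is a module supported in $D$ and $N$ is a module with zero stalks on $D$. Then both sides of $\nu$ vanish. For the source, each finitely generated submodule of $N$ is killed by an element of $1+\fd$, and such elements act invertibly on $M$, hence on $\RHom(M,F)$. For the target, $\R\Gamma_\fd N=0$, so
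\[
\RHom(M,F\otimes N)\cong\RHom(M,F\otimes\R\Gamma_\fd N)=0.
\]

Next, a weak retract $L$ of a bounded complex is a weak retract of $\tau_{\ge-n}L$ for large $n$. Together with \ref{good}, this gives (iii) and (iv).

In case (i) it shows that $(\tau_{\ge-n}M,N,F)$ is good for all $n$. Let $N$ be a weak retract of the bounded flat complex $N'$. In any fixed degree, both sides of $\nu(\tau_{<-n}M,N',F)$ have zero homology for $n\gg0$. So both sides of $\nu(\tau_{<-n}M,N,F)\otimes K$ do too, and (i) follows.

In case (ii), similarly, $(M,\tau_{\ge-n}N,F)$ is good for all $n$. If $M'$ is a bounded projective complex, then in any fixed degree both sides of $\nu(M',\tau_{<-n}N,F)$ have zero homology for $n\gg0$. The conclusion follows as before.
\end{proof}

For a map $h\colon\Z\to\Y$ and a point $y\in\Y$, write $\sT_h(y)$ if $h$ has finite tor-dimension at all points over $y$. Write $\sP_h(y)$ if $\Z^{\bar y}$ is proper over $\bar y$.

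\begin{lem}\label{findim}
Let $h\colon\Z\to\Y=\Spf A$ be a map, and let $\cP\in\Dqct(\Z)$ be compact.

\textup{(a)} If $h$ has finite tor-dimension, then $h_*\cP$ is isomorphic to a bounded complex of flat $A$-modules.

\textup{(b)} Let $y$ correspond to $\fp\subset A$. Suppose that $h$ is of pseudo-finite type, that $\sT_h(y)$ holds, and that $\cP$ is supported over $\bar y$. Then multiplication on $h_*\cP$ by some $a\notin\fp$ factors through a bounded complex of projective $A$-modules.
\end{lem}

\begin{proof}
Each conclusion defines a triangulated subcategory of $\D(A)$. For (b), this is because it says that some $a\notin\fp$ kills the object in the Verdier quotient by the bounded projective complexes. By Mayer--Vietoris induction we may therefore assume that $\Z=\Spf B$. Then $G:=\R\Gamma(\Z,\cP)$ is a perfect $B$-complex whose homology is killed by an open ideal.

In (a), $B$ has finite flat dimension over $A$, since all its maximal ideals are open. Hence so does $G$.

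In (b), choose a polynomial algebra $A[z]=A[z_1,\dots,z_r]\to B$ which surjects onto $B$ modulo an ideal of definition. Then $G$ has bounded, finitely generated homology over $A[z]$, supported over $V(\fp)$. For a prime $\fq\subset A[z]$ over $\fp$, the complex $G_\fq\otimes_Ak(\fp)$ is bounded, by $\sT_h(y)$. As $k(\fp)[z]$ is regular, $G\otimes_{A[z]}k(\fq)$ is bounded too, so $G_\fq$ is perfect. Thus $G_\fp$ is perfect over $A_\fp[z]$.

Represent $G$ by a bounded-above complex of finite free $A[z]$-modules, and let $E$ be its subcomplex in degrees $\ge-n$. For $n\gg0$, the map $G\to G/E$ becomes zero in $\D(A_\fp[z])$. Since $G/E$ has bounded homology, $\Hom(G,G/E)$ commutes with localization, so some $a\notin\fp$ kills this map. Multiplication by $a$ on $G$ then factors through $E$, a bounded complex of free $A$-modules.
\end{proof}

\begin{prop}\label{suff}
Let $\Y=\Spf A$ and $F\in\D(A)$. Let $f$ and $u$ be complementary, with $u$ of pseudo-finite type or of finite tor-dimension. Suppose that for each $y\in\Y$ one of the following holds:
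\[
\begin{array}{llll}
\textup{(i)}&F\in\D^+(A)\text{ and }\sT_u(y);\qquad&\textup{(ii)}&F\in\D^-(A)\text{ and }\sT_f(y);\\[2pt]
\textup{(iii)}&\sP_f(y)\text{ and }\sT_f(y);&\textup{(iv)}&\sP_u(y)\text{ and }\sT_u(y).
\end{array}
\]
Then $\nu_A(f_*\cP,u_*\cQ,F)$ is an isomorphism for all compact $\cP$ and $\cQ$.
\end{prop}

\begin{proof}
1. Let $C$ be the cone. By \cite[2.12]{N1} it is enough to show that $C\otimes k(\fp)=0$ for every prime $\fp\subset A$. Each element of $I$ acts nilpotently on $u_*\cQ$, so we may assume that $\fp\supset I$, corresponding to a point $y\in\Y$.

Let $L$ be a Koszul complex on generators of $\fp$, and put
\[
M:=f_*(\cP\otimes_AL),\qquad N:=u_*(\cQ\otimes_AL),\qquad S:=A/\fp .
\]
The cone of $\nu_A(M,N,F\otimes L)$ is $C\otimes L^\vee\otimes L\otimes L$. It suffices to show that its localization at $\fp$ vanishes.

The homology modules of $L$ and $L^\vee$ are $S$-modules. So $F\otimes L$ is built by finitely many cones and shifts from the $S$-complexes $F\otimes_AH^i(L)$, and also from the $S$-complexes $\RHom_A(H^i(L^\vee),F)$. By \eqref{change}, it is enough to prove that $(M_S,N_S,F')$ is good for every $F'\in\D^*(S)$. Here $*$ is $+$ in case (i), is $-$ in case (ii), and imposes no bound otherwise.

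2. Choose $T\to\Spec S$ and $D$ as in \ref{compl}. In case (iii) take $T=\Spec S$ and $D=\emptyset$; in case (iv) take $T=D=\Spec S$. The cone of $S\to\R\Gamma(T,\cO_T)$ has bounded, finitely generated torsion homology. So $S$ is a weak retract of $\R\Gamma(T,\cO_T)$, which is represented by the \v Cech complex of a finite affine cover.

Apply $\RHom_S(-,F')$ in case (i), and $-\otimes_SF'$ otherwise. We find that $F'$ is a weak retract of a complex built by finitely many cones from objects of categories $\D^*(S')$, where $\Spec S'$ is open in $T$. By \eqref{change} again, we need only show that $(M_{S'},N_{S'},F'')$ is good for every $F''\in\D^*(S')$.

3. The homology of $M_{S'}$ lies in $\mathscr M_D$, and that of $N_{S'}$ in $\mathscr N_D$. Indeed, by Lemma~\ref{spectral} and d\'evissage it suffices to consider a cohomology module $H$ of a coherent sheaf on an integral closed subscheme of $\X_\red\otimes_AS'$, respectively $\U_\red\otimes_AS'$. If this subscheme does not dominate $\Spec S'$, then $H$ is killed by a non-zero scalar. If it does, it lies in $\X^T$, respectively $\U^T$. By the finiteness theorem for proper maps, $H$ is then coherent off $D$, respectively finitely generated after localization at $1+\fd$. So $H$ has a finitely generated submodule with quotient supported in $D$, respectively with zero stalks on $D$.

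Lemma~\ref{findim} supplies the remaining hypothesis of the corresponding case of Lemma~\ref{key}, which finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th2}\textup{(a)}]
By Proposition~\ref{translate} we may assume $\Y$ affine. Here $\sT_u(y)$ always holds. For bounded-below $F$, use case (i) of Proposition~\ref{suff}. For bounded-above $F$, condition (C$'$) puts each $y$ in case (ii) or (iv). A truncation triangle then handles arbitrary $F$.
\end{proof}

\section{The valuative criterion.}\label{S:arcs}

In this section $f$ and $u$ are both of pseudo-finite type. We use two refinements of the valuative criterion for a quasi-separated map of finite type to be proper. First, it is enough to test field-valued points factoring through a given quasi-compact map with dense image \cite[Tag 0894]{St}. Second, in the noetherian case it is enough to test discrete valuation rings at the generic points of the source \cite[Tag 0208]{St}.

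\begin{parag}\label{model}
Let $R$ be any valuation ring over $\Y_\red$, with fraction field $K$, and let $x$ and $w$ be $K$-points of $\X_\red$ and $\U_\red$ over it. Choose an affine open $\Spf A\subset\Y$ containing the image of $\Spec R$. Over it, choose finite affine covers of $\X_\red$ and $\U_\red$, and finitely many algebra generators for each chart. For each value $c\in K$ of a generator at $x$ or $w$, either $c$ or $1/c$ lies in $R$. Let $S\subset R$ be the $A$-algebra generated by these elements of $R$.

The reduced closures
\[
Z\subset\X_\red\times_{\Y_\red}\Spec S,\qquad W\subset\U_\red\times_{\Y_\red}\Spec S
\]
of $x$ and $w$ are covered by open sets of the form $\Spec S[1/s]$. Consequently, for a valuation ring $R'\supset S$ of $K$ with center $p\in\Spec S$, the extensions of $x$ to $R'$ correspond bijectively to the points of $Z$ over $p$. The same holds for $w$ and $W$.
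\end{parag}

\begin{lem}\label{RZ}
If every arc satisfies $(\mathrm A_1)$, then $f$ and $u$ are complementary.
\end{lem}

\begin{proof}
1. Let $R$ be any valuation ring over $\Y_\red$. We claim that \emph{one of $\X^{\Spec R}$ and $\U^{\Spec R}$ is proper over $R$.}

Suppose not. Then there are valuation rings $R_1,R_2$ containing $R$, and points $x$ of $\X_\red$ and $w$ of $\U_\red$ with values in their respective fraction fields, such that the number of extensions of $x$ to $R_1$, and that of $w$ to $R_2$, differ from $1$. These numbers do not change when $R_i$ is replaced by a valuation ring dominating it, as one sees on affine charts.

Say $R_i$ dominates $R_{\fp_i}$; by symmetry we may assume $\fp_1\subset\fp_2$. Composing $R_1$ with a valuation of its residue field, we get a valuation ring $R_1'\subset R_1$, with the same fraction field, dominating $R_{\fp_2}$. The ring $R_1'\otimes_{R_{\fp_2}}R_2$ is flat over both factors and has a prime over both maximal ideals. So some valuation ring $R'$ dominates both $R_1'$ and $R_2$. Since $R'$ is faithfully flat over $R_1'$, one of its localizations dominates $R_1$.

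Apply \ref{model} to $(R',x,w)$. Let $m(p)$ and $n(p)$ be the numbers of points of $Z$ and $W$ over $p\in\Spec S$. We have a point $p_1$ and a specialization $p_2$ of it with
\[
m(p_1)\ne1,\qquad n(p_2)\ne1 .
\]
Every proper specialization $p\rightsquigarrow p'$ in $\Spec S$ is realized by a discrete valuation ring of $k(p)$ \cite[7.1.7]{EGA}. So $(\mathrm A_1)$ implies:

\smallskip
$(*)$ Given a point of $Z$ and a point of $W$ over $p$, at least one of them has exactly one specialization over $p'$.

\smallskip\noindent
Taking $p$ generic, we get $n(p_1)=m(p_2)=1$. The point of $W$ over $p_1$ thus has $n(p_2)\ne1$ specializations over $p_2$. The point of $Z$ over $p_2$ has exactly one generization over $p_1$. Since $m(p_1)\ne1$, there is another point of $Z$ over $p_1$, and it has no specialization over $p_2$. This contradicts $(*)$ and proves the claim.

2. Fix $y\in\Y$, and let $R$ be a valuation ring of $k(y)$ with a center on $\bar y$. Suppose, say, that $\X^{\Spec R}$ is proper. It is flat and of finite type over the domain $R$, hence finitely presented \cite[I, 3.4.7]{RG}. So it descends to a proper closed subscheme of the base change of $\X_\red$ to some subring $S\subset R$, finitely generated over an affine chart of $\bar y$. This subscheme contains the generic fiber as a set. Thus $\X^{\Spec S}$ is proper over $S$.

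By Nagata's theorem \cite{Co}, $\Spec S$ is open in a modification of $\bar y$. By quasi-compactness of the Riemann--Zariski space \cite[VI, \S17]{ZS}, there are finitely many such rings $S$, each making the transform of $\X$ or of $\U$ proper, such that every $R$ contains one of them. Let $T$ dominate the corresponding modifications. Then $T=T_1\cup T_2$, with $T_i$ open, $\X^T$ proper over $T_1$, and $\U^T$ proper over $T_2$. Take $D:=T\setminus T_1$.
\end{proof}

\begin{parag}\label{fiberwise}
The other three conditions, when imposed on all arcs, give the following for every $y\in\Y$:
\begin{gather*}
(\mathrm A_2)\ \Rightarrow\ \sT_f(y)\text{ or }\sT_u(y);\\
(\mathrm A_+)\ \Rightarrow\ \sP_f(y)\text{ or }\sT_u(y);\qquad
(\mathrm A_-)\ \Rightarrow\ \sT_f(y)\text{ or }\sP_u(y).
\end{gather*}
For the first, any two points over $y$ underlie an arc with $R=k[[t]]$, where $k$ is a field containing both residue fields.

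For the second, suppose that $\sP_f(y)$ fails. Then some pair $(R,x)$, with generic point over $y$, violates $\sP_f$. Given any point of $u^{-1}(y)$, pass to a finitely generated extension of $K$ containing its residue field, and to a discrete valuation ring of that extension dominating $R$. The resulting arc still violates $\sP_f$, so it satisfies $\sT_u$. The third implication is symmetric to the second.
\end{parag}

\begin{proof}[Proof of Theorem \ref{Th1}]
Assertion (c) follows from (b) by truncation, since its condition is equivalent to the conjunction of the four conditions $(\mathrm A_1),(\mathrm A_2),(\mathrm A_+),(\mathrm A_-)$. For (a) and (b), Proposition~\ref{translate} lets us assume that $\Y=\Spf A$ and work with $\mathrm B^*$.

\emph{Sufficiency.} By Lemma~\ref{RZ}, $f$ and $u$ are complementary. By \ref{fiberwise}, each $y$ falls under case (i) or (ii) of Proposition~\ref{suff} for bounded $F$, under (i) or (iii) for bounded-below $F$, and under (ii) or (iv) for bounded-above $F$.

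\emph{Necessity.} Given an arc $(R,x,w)$, choose $S,Z,W$ as in \ref{model}. By Lemma~\ref{affspace} we may assume that $S$ is a quotient of $A$, so that $Z\subset\X$ and $W\subset\U$. Choose compact $\cP,\cQ$ with supports $Z,W$, and put
\[
M:=(f_*\cP)_R,\quad N:=(u_*\cQ)_R,\quad E:=K/R,\quad G:=\textstyle\bigoplus_{n\ge0}R[n].
\]
Property $\mathrm B^*$ makes $\nu_R(M,N,F)$ invertible for all $F\in\D^*(R)$. We claim:
\begin{itemize}
\item[(1)] If $\sP_f$ fails, then $E$ lies in the thick subcategory generated by $R$ and $M$.
\item[(2)] If $\sP_f$ holds and $\sT_f$ fails, then a shift of $G$ is a direct summand of $M$.
\end{itemize}
The same then holds for $u$ and $N$.

Recall that a complex over $R$ is the direct sum of its shifted homology modules. Also $M_K\ne0$, by Lemma~\ref{fiber}. Let $m$ be the number of extensions of $x$, and use the spectral sequence of Lemma~\ref{spectral}, whose scheme is a nilpotent thickening of $Z\otimes_SR$.

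If $m=0$, then $Z\otimes_SR=\Spec K$. So the homology of $M$ consists of $K$-vector spaces, and a shift of $K$ is a summand of $M$.

If $m\ge1$, then $Z\otimes_SR$ consists of $m$ copies of $\Spec R$ glued at the generic point. Let $\G$ be a coherent sheaf on the thickening, with generic stalk of dimension $r$ over $K$. The \v Cech complex shows that $H^0(\G)$ is finitely generated, that $H^1(\G)\cong E^{(m-1)r}$, and that the higher cohomology vanishes. So the spectral sequence degenerates. If $m\ge2$, some homology module of $M$ contains the injective module $E$. This completes (1). If $m=1$, the homology modules of $M$ are finitely generated, and (2) follows from Lemma~\ref{fiber}(b).

It remains to examine the four conditions.

\emph{If $(\mathrm A_1)$ fails}, then $\mathrm B^{\mathrm b}$ would make $\nu_R(E,E,R)$ invertible. But its source has torsion homology, while its target is the completion $\hat R$.

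\emph{If $(\mathrm A_2)$ fails}, then $H^iM_K$ and $H^iN_K$ are non-zero for all $i\ll0$, by Lemma~\ref{fiber}. So $H^0\nu_R(M,N,K)$, which is the map
\[
\textstyle\bigoplus_i(H^iM_K)^*\otimes_KH^iN_K\longrightarrow\prod_i\Hom_K(H^iM_K,H^iN_K),
\]
is not surjective, and $\mathrm B^{\mathrm b}$ fails.

\emph{If $(\mathrm A_1)$ holds and $(\mathrm A_+)$ fails}, then $\sP_u$ holds while $\sP_f$ and $\sT_u$ fail. So $\mathrm B^+$ would make $\nu_R\big(E,G,\bigoplus_{n\ge0}E[-n]\big)$ invertible. In degree $0$ this is the map
\[
\textstyle\bigoplus_{n\ge0}\Hom_R(E,E)\longrightarrow\Hom_R\big(E,\bigoplus_{n\ge0}E\big).
\]
Its image misses $e\mapsto(\pi^ne)_n$, where $\pi$ is a uniformizer.

\emph{If $(\mathrm A_1)$ holds and $(\mathrm A_-)$ fails}, then $\mathrm B^-$ would likewise make $\nu_R(G,E,G)$ invertible. Its source has torsion homology, while $H^0$ of its target is $\prod_{n\ge0}E$, which is not a torsion module.
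\end{proof}

\section{Separated base change.}\label{S:sep}

For $u$ of pseudo-finite type, Theorem~\ref{Th2}(b) follows from Theorem~\ref{Th1}, Lemma~\ref{RZ} and \ref{fiberwise}. We now assume that $f$ and $u$ are separated and that \eqref{square} is independent. Since $u$ is subject to no finite-type hypothesis, finiteness has to be extracted from base change itself.

\begin{lem}\label{sequence}
Let $B$ be a noetherian ring, $H$ a $B$-module generated by a subset $H_1$, and $(a_n)$ a sequence of elements of $B$ acting injectively on $H$. Suppose that for every sequence $(c_n)$ in $H_1$ the elements $a_nc_n$ generate a finitely generated submodule. Then $H$ is finitely generated.
\end{lem}

\begin{proof}
Otherwise $a_nH\cong H$ lies in no finitely generated submodule. So we can choose $c_n\in H_1$ inductively with $a_nc_n\notin\sum_{m<n}Ba_mc_m$, contrary to the hypothesis.
\end{proof}

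Call a quasi-coherent sheaf on a noetherian scheme \emph{finite along} a closed subset if some coherent subsheaf has the same stalks on that subset. This property is local, since coherent subsheaves extend from open sets. It passes to subquotients and extensions.

\begin{lem}\label{affine}
Let $T$ be an integral scheme of finite type over $\Y_\red$, and let $\partial\subsetneq T$ be a closed subset locally defined by one equation. Let $\xi\colon T\setminus\partial\to\X_\red$ be a $\Y_\red$-map whose graph is closed in $\X_\red\times_{\Y_\red}T$. Let $W\subset\U_\red\times_{\Y_\red}T$ be an integral closed subscheme, affine and dominant over $T$, and let $\cC$ be the direct image of $\cO_W$ on $T$.

\textup{(a)} If base change holds on $\D^{\mathrm b}$, then $\cC$ is finite along $\partial$.

\textup{(b)} If base change holds on $\D^-$, and $f$ has infinite tor-dimension at the image under $\xi$ of the generic point, then $\cC$ is coherent.
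\end{lem}

\begin{proof}
The assertions are local on $T$. By Proposition~\ref{translate} and Lemma~\ref{affspace} we may assume that $\Y=\Spf A$, that $T=\Spec S$ with $S=A/\fp$, and that $\partial=V(t)$ with $t\ne0$. Then $Z:=\Spec S[1/t]$ is closed in $\X$, and $W=\Spec C$ is closed in $\U$. Let $K$ be the fraction field of $S$. Choose compact $\cP,\cQ$ with supports $Z,W$, and put $M:=(f_*\cP)_S$ and $N:=(u_*\cQ)_S$.

By Lemmas~\ref{spectral} and \ref{fiber}, $M$ is a bounded-above complex with finitely generated homology over $S[1/t]$, and $M_K\ne0$. Maps in either direction between $M$ and $S[1/t][n]$ commute with localization. Hence:

\smallskip
$(\dagger)$ If $H^{-n}M_K\ne0$, then $S[1/t][n]$ is a weak retract of $M$.

\smallskip
By the same lemmas, the homology modules of $N$ are finite over a noetherian $S$-algebra $C'$ with $C'_\red=C$, and one of them has full support. After a shift, this is $H^0N$. Its $S$-torsion submodule is finite over $C'$, hence killed by one non-zero scalar. So the torsion-free quotient $H$ of $H^0N$ is a weak retract of $H^0N$. The minimal prime of $C'$ is associated to $H$, so $C$ embeds in $H$. It is therefore enough to prove the finiteness assertions for $H$.

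(a) By $(\dagger)$ and the triangle $\R\Gamma_{(t)}S\to S\to S[1/t]$, the triple $(\R\Gamma_{(t)}S,N,F)$ is good for every $S$-module $F$. The functor $\RHom_S(\R\Gamma_{(t)}S,-)$ is derived $t$-adic completion. It is bounded, and agrees with ordinary completion on modules whose $t$-power torsion has bounded exponent. The homology modules of $N$, and direct sums of copies of any one of them, have this property. If $F$ is free, its completion $\hat F$ is flat. Taking $H^0$ and passing to the weak retract $H$, we find that for free $F$ the map
\begin{equation}\label{complete}
\hat F\otimes_SH\longrightarrow(F\otimes_SH)^\wedge
\end{equation}
has $S$-torsion kernel and cokernel.

The module $\hat S\otimes_SH$ is torsion-free over $S$. Taking $F=S$, we see that it embeds in $\hat H$. Now take $F=S^{(\mathbb N)}$. For any sequence $(c_n)$ in $H$, the family $(t^nc_n)_n$ belongs to the target of \eqref{complete}. For some non-zero $a\in S$, its product with $a$ is the image of a finite sum $\sum_j\phi_j\otimes h_j$. Comparing coordinates, we get
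\[
at^nc_n\in\textstyle\sum_j\hat Sh_j\subset\hat S\otimes_SH\qquad\text{for all }n.
\]
Since $a$ acts injectively, the elements $t^nc_n$ generate a finitely generated $\hat S$-module. By Lemma~\ref{sequence}, $\hat S\otimes_SH$ is finitely generated over $\hat S$. So $\hat S\otimes_S(H/H_0)=0$ for some finitely generated $H_0\subset H$. This means that $H$ is finite along $V(t)$.

(b) By (a) it suffices to prove coherence off $\partial$, so we may assume $t=1$. By $(\dagger)$ and Lemma~\ref{fiber}(b), there is an $n_0$ such that for all $n\ge n_0$ we have maps
\[
S[n]\xrightarrow{\iota_n}M\xrightarrow{\pi_n}S[n],\qquad\pi_n\iota_n=a_n\ne0 .
\]
Put $F:=\bigoplus_{n\ge n_0}S[n]$. As $N$ is bounded above, $F\otimes N\cong\prod_{n\ge n_0}N[n]$. So any sequence $(c_n)$ in $H^0N=\Hom(S,N)$ defines a map
\[
\phi:=(c_n[n]\circ\pi_n)_n\colon M\to F\otimes N.
\]
By $\mathrm B^-$, $\phi$ is in the image of $H^0\nu_S(M,N,F)$. Hence it factors through $F\otimes E$ for some map $E\to N$ with $E$ perfect. Composing with $\iota_n$ and the $n$-th projection, we see that every $a_nc_n$ lies in the image of the finitely generated module $H^0E$. By Lemma~\ref{sequence}, $H$ is finitely generated.
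\end{proof}

We use three theorems to pass from this lemma to the global statement.
\begin{itemize}
\item A separated finite-type map of noetherian schemes has a compactification; after blowing up, its boundary is the support of a Cartier divisor (Nagata, see \cite{Co}).
\item For a finite-type scheme over an integral noetherian base, the schematic closure of the generic fiber becomes flat after a modification of the base (Raynaud and Gruson \cite[I, 5.2.2]{RG}).
\item A separated map of quasi-compact quasi-separated schemes is an affine map followed by a proper map (Temkin \cite[1.1.3]{Te}).
\end{itemize}

\begin{proof}[Proof of Theorem \ref{Th2}\textup{(b)} for separated maps]
1. Suppose that base change holds on $\D^{\mathrm b}$, and fix $y\in\Y$. Compactify $\X^{\bar y}$ over $\bar y$, and then flatten. This gives a modification $T\to\bar y$ and a proper flat $T$-scheme $\bar X$ containing $\X^T$ as a dense open subscheme, with complement $\partial$ locally defined by one equation. Let $D\subset T$ be the image of $\partial$. Then $\X^T$ is proper over $T\setminus D$.

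We must show that the noetherian scheme $W:=\U^T$ is proper along $D$. Factor $W\to T$ as an affine map $W\to\bar W$ followed by a proper map. Let $\cC$ be the direct image of $\cO_W$ on $\bar W$, and let $q\colon\bar W\times_T\bar X\to\bar W$ be the projection.

Let $W_1$ be a reduced irreducible component of $W\times_T\bar X$, and let $T_1\subset\bar W\times_T\bar X$ be the reduced closure of its image. By flatness, the generic point of $W_1$ lies over a generic point of $W$, and so over that of $T$. Being a generic point of a product over the field $k(y)$, it also lies over a generic point of $\bar X$. So the inverse image $\partial_1\subset T_1$ of $\partial$ is a proper subset.

The graph of $T_1\setminus\partial_1\to\X^T$ is closed in $\X^T\times_TT_1$, because it is the restriction of the graph of $T_1\to\bar X$. The map $W_1\to W\times_TT_1$ is a closed immersion, because its composition with the separated map to $W\times_T\bar X$ is one. Thus Lemma~\ref{affine}(a) applies to $(T_1,\partial_1,W_1)$.

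The structure sheaf of the noetherian scheme $W\times_T\bar X$ has a finite filtration by coherent sheaves on such components $W_1$. It follows that its direct image $q^*\cC$ is finite along $\bar W\times_T\partial$. Any coherent subsheaf of $q^*\cC$ is contained in $q^*\cC_0$ for some coherent $\cC_0\subset\cC$. Since $q$ is flat and maps $\bar W\times_T\partial$ onto the inverse image of $D$, the sheaf $\cC$ is finite along that inverse image.

Now make a base change to $S_{1+\fd}$, as in \ref{compl}. By properness, every closed point of $\bar W$ then lies over $D$, so $\cC$ becomes coherent. Thus $W$ becomes finite over $\bar W$, hence proper. This proves (C).

2. Suppose that base change holds on $\D^-$, and that $f$ has infinite tor-dimension at a point $x$ over $y$. Let $\bar Z$ be an integral compactification of $\bar x$ over $\bar y$, with Cartier boundary. Choose an affine map $\U^{\bar y}\to\bar W$ with $\bar W$ proper over $\bar y$.

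Let $W$ be a reduced irreducible component of $\U^{\bar y}$, and choose an integral closed subscheme $W_1\subset W\times_{\bar y}\bar Z$ dominating both factors. As in step 1, Lemma~\ref{affine} applies to $W_1$ and the closure of its image in $\bar W\times_{\bar y}\bar Z$. By part (b) of that lemma, $W_1$ is finite over this product, hence proper over $\bar W$. The direct image of $\cO_W$ on $\bar W$ embeds in that of $\cO_{W_1}$, so it is coherent.

Thus every component of the reduced noetherian scheme $\U^{\bar y}$ is finite over $\bar W$. Hence $\U^{\bar y}$ is finite over $\bar W$, and so proper over $\bar y$. This proves (C$'$).
\end{proof}

\end{document}
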